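# Infrared Measures of Oxygen Clustering and Connectivity in Hydrogenated Amorphous Silicon Oxide Films

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase separation in a-SiO$_x$:H is usually judged by splitting the Si–O stretching band into Gaussians of assumed origin. We derive relations that need no such assignment. For any harmonic force field and bond-additive dynamical charges, the $^{18}$O and $^{30}$Si shifts of one mean infrared frequency give the number $z$ of O–Si–O pairs per oxygen atom. This number is $3x/2$ for random bonding and 3 for a Si/SiO$_2$ mixture. It yields sharp bounds on the amounts of SiO$_4$ and of unoxidized Si. We prove that no finer information can be obtained without an assumption on the forces. When the silica regions have central forces and ideal geometry, the strength of the silica stretching line is shown to be proportional to the Kirchhoff conductivity of their Si–O–Si bridges. Under random bonding this line is absent for $x<1.38$ in a hydrogen-free network. Arguments given earlier for the 778 and 866 cm$^{-1}$ assignments are also corrected. The work is theoretical and reports no measurement.

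## § 1. Introduction

Oxygen widens the optical gap of a-Si:H and makes the alloy useful in solar cells. Its effect depends on where it is bonded. In the random bonding model (Philipp 1972) the Si–O bonds are scattered independently. In the mixture model (Temkin 1975) they gather into a silica phase.

Iftiquar (2003) studied the infrared (IR) spectra of films with up to 22 at.% oxygen. Components at 1020, 1060 and 1120 cm$^{-1}$ were ascribed to Si with two, three and four oxygen neighbours. A band at 778 cm$^{-1}$ was ascribed to Si–OH stretching, and one at 866 cm$^{-1}$ to in-plane bending of oxygen. That work suggested phase separation at high oxygen content, but expressly left open whether IR spectra can decide between the two models.

Existing IR methods use the position of the stretching peak (Pai, Chao, Takagi and Lucovsky 1986), or fit Gaussians to the Si–H band (Tsu, Lucovsky and Davidson 1989) or the Si–O band (Lisovskyy et al. 2002). Each needs a rule connecting a local environment to a frequency. First-principles spectra (Pasquarello and Car 1997; Giustino and Pasquarello 2005) avoid such a rule, but they apply to the particular structural model computed.

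In this report we determine what IR absorption can establish about oxygen statistics without any rule of this kind. We then obtain an exact law for the long-range connectivity of the oxide.

Several ingredients are known:

- The two mass sum rules are classical in molecular spectroscopy (Crawford 1952; King, Mast and Blanchette 1972).
- The degenerate stretching modes of pure SiO$_2$ were found by Sen and Thorpe (1977). The same subspace appears in the analysis of vitreous silica by Shcheblanov and Lemaître (2026).
- For macroscopic composites, percolation produces a line at an end point of the dielectric spectral function (Bergman 1978; Murphy and Golden 2012).

To our knowledge the clustering formula, its optimality and the atomic-scale conductivity law (Theorems 2, 4 and 5) are new.

## § 2. Theoretical

### 2.1. Oxygen bonding

Consider a periodic cell of volume $V$ with $N$ silicon atoms and $N_{\rm O}=xN$ bridging oxygen atoms. Let $p_n$ be the fraction of Si bonded to $n$ of them, so that $\langle n\rangle=2x$. The number of O–Si–O pairs per oxygen is

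$$z=\frac{\langle n(n-1)\rangle}{\langle n\rangle},\qquad 0\le z\le3. \tag{1}$$

For random bonding $n$ is binomial with probability $x/2$, and $z=3x/2$. For an ideal mixture $n$ is 0 or 4, and $z=3$.

### 2.2. Vibrations and absorption

Let $\mathcal M$ be the mass matrix, with $m$ for O and $M$ for Si. We call a force-constant matrix $\Phi$ *admissible* if it is symmetric and non-negative, with uniform translations as its only null vectors. It may contain bending forces, Coulomb forces and inductive effects of any size.

Displacements $\mathbf u_i$ produce the dipole $\sum_i Z_i\mathbf u_i$, where the Born tensors $Z_i$ sum to zero. Write the $\alpha$ component of this dipole as $f^\alpha\cdot u$. A normal mode obeys $\Phi u_j=\omega_j^2\mathcal Mu_j$ with $u_j^T\mathcal Mu_j=1$, and has strength $S_j=\sum_\alpha(f^\alpha\cdot u_j)^2$. The direction-averaged vibrational loss is

$$\varepsilon''(\omega)=\frac{\pi}{6\varepsilon_0V}\sum_{\omega_j>0}\frac{S_j}{\omega_j}\,\delta(\omega-\omega_j). \tag{2}$$

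With $\|Z\|^2={\rm tr}\,ZZ^T$, define

$$a=\sum_{\rm O}\|Z_i\|^2,\qquad b=\sum_{\rm Si}\|Z_i\|^2,\qquad R=b/a .$$

### 2.3. Bond charges

In the bond-moment description (Wilson, Decius and Cross 1955), a Si–O bond along the unit vector $\mathbf e$ carries the tensor

$$T=q\,(\mathbb 1+\rho\,\mathbf e\mathbf e^T),\qquad \rho\ge0. \tag{3}$$

It adds $T$ to the charge of its Si and $-T$ to that of its O. We call such charges *additive*. Put $\kappa=\rho^2/(3+2\rho+\rho^2)$, so that $0\le\kappa<1$. Departures from additivity are bounded in § 4.1.

## § 3. Quantities to be measured

Define a mean frequency $\Omega$ over the whole vibrational spectrum by

$$\Omega^2=\frac{\int\omega\,\varepsilon''\,d\omega}{\int\omega^{-1}\varepsilon''\,d\omega}. \tag{4}$$

A constant factor in $\varepsilon''$ cancels, and no band has to be identified. Take three films of the same structure: a $^{28}$Si$^{16}$O reference, one made with $^{18}$O, and one made with $^{30}$Si. The required data are

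$$\delta_{\rm O}=1-\frac{\Omega^2(^{18}{\rm O})}{\Omega^2},\qquad \delta_{\rm Si}=1-\frac{\Omega^2(^{30}{\rm Si})}{\Omega^2}.$$

Integer masses are used below.

## § 4. Results

### 4.1. Oxygen clustering

**Theorem 1.** For any admissible force field, any Born tensors and any content of hydrogen or carbon,

$$R=\frac{35}{12}\,\frac{\delta_{\rm Si}}{\delta_{\rm O}}. \tag{5}$$

*Proof.* By (2), $\Omega^2=S/\chi$, where $S=\sum_jS_j$ and $\chi=\sum_jS_j/\omega_j^2$. Completeness of the modes gives

$$S=\sum_\alpha f^{\alpha T}\mathcal M^{-1}f^\alpha=\frac am+\frac bM+\text{terms from other elements}.$$

Since $\sum_i Z_i=0$, the vector $f^\alpha$ is orthogonal to the translations, and $\Phi w^\alpha=f^\alpha$ has a solution. Expanding $w^\alpha$ in modes gives $\chi=\sum_\alpha f^\alpha\cdot w^\alpha$, which contains no mass. Hence

$$\delta_{\rm O}=\frac aS\Big(\frac1{16}-\frac1{18}\Big),\qquad \delta_{\rm Si}=\frac bS\Big(\frac1{28}-\frac1{30}\Big).$$

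Their ratio gives (5). ∎

Let $s_{\rm O}$ be the mean squared sine of the Si–O–Si angles $\theta$, and $s_{\rm Si}$ that of the O–Si–O angles.

**Theorem 2.** For additive charges, on a network of any topology and with any bond angles,

$$\boxed{R=\frac{1+z\,(1-\kappa s_{\rm Si})}{2-\kappa s_{\rm O}}} \tag{6}$$

If $s_{\rm O}\le\frac34\le s_{\rm Si}$, then whatever the values of $q$ and $\rho$,

$$R>1\quad\text{implies}\quad z\ge2R-1. \tag{7}$$

*Proof.* Put $\tau=\|T\|^2=q^2(3+2\rho+\rho^2)$. Two bonds meeting at an angle $\phi$ have

$${\rm tr}\,TT'=q^2(3+2\rho+\rho^2\cos^2\phi)=\tau(1-\kappa\sin^2\phi).$$

Each oxygen has two bonds forming one pair. The silicon atoms together have $2N_{\rm O}$ bonds forming $zN_{\rm O}$ pairs. Expanding the squared norms gives

$$a=2\tau N_{\rm O}(2-\kappa s_{\rm O}),\qquad b=2\tau N_{\rm O}\,[1+z(1-\kappa s_{\rm Si})].$$

This proves (6).

Now put $v=3\kappa/4$. The angle condition gives $R\le g(v)$, where

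$$g(v)=\frac{1+z-zv}{2-v},\qquad g'(v)=\frac{1-z}{(2-v)^2}.$$

If $z\le1$, then $R\le g(3/4)=(4+z)/5\le1$. Therefore $R>1$ forces $z>1$, and in that case $R\le g(0)=(1+z)/2$. ∎

The angle condition holds for near-tetrahedral Si and the range $120^\circ\le\theta\le180^\circ$ of Mozzi and Warren (1969). Thus, for additive charges and $x\le2/3$, **a value $R>1$ excludes random bonding with no fitted parameter**. To obtain $z$ itself, $\kappa$ can be calibrated on SiO$_2$, where $z=3$.

Table 1 illustrates the size of the effect. We take $\kappa=0.3$ ($\rho\approx1.64$), which makes the oxygen charge along the Si–Si axis about 2.5 times its out-of-plane value. The composition $x=0.28$ corresponds to 22 at.% oxygen.

**Table 1:** Values from (5) and (6) for $\kappa=0.3$, $\theta=144^\circ$ and $s_{\rm Si}=8/9$. The last two columns are for a hydrogen-free film. Hydrogen reduces $\delta_{\rm O}$ and $\delta_{\rm Si}$ by the same factor.

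| Bonding | $z$ | $R$ | Fall of $\Omega$, $^{18}$O | Fall of $\Omega$, $^{30}$Si |
|---|---|---|---|---|
| Isolated bridges | 0 | 0.53 | 4.4% | 0.8% |
| Random, $x=0.28$ | 0.42 | 0.69 | 4.1% | 0.9% |
| Mixture, any $x$ | 3 | 1.69 | 2.9% | 1.6% |

Real charges are not exactly additive. Write $Z_i=Z_i^0+\Delta Z_i$, and let $a_0$, $R_0$ refer to the additive part. The remainder includes the effects of local fields and of Si–Si, Si–H and Si–OH bonds. Define $\eta_{\rm O}$ and $\eta_{\rm Si}$ by $\eta^2=\sum\|\Delta Z_i\|^2/a_0$, summed over the element concerned. For $\eta_{\rm O}<1$, the triangle inequality applied to $\sqrt a$ and $\sqrt b$ gives

$$\frac{\sqrt{R_0}-\eta_{\rm Si}}{1+\eta_{\rm O}}\le\sqrt R\le\frac{\sqrt{R_0}+\eta_{\rm Si}}{1-\eta_{\rm O}}. \tag{8}$$

The last two rows of Table 1 remain distinguishable for errors of any form with $\eta_{\rm O},\eta_{\rm Si}\le0.11$. If the remainder lies on Si and is uncorrelated with $Z^0$, the cross term vanishes and simply $R=R_0+\eta_{\rm Si}^2$.

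### 4.1.1. Higher oxides of Si

Let $w_n=np_n/2x$ be the fraction of Si–O bonds that belong to Si with $n$ oxygen neighbours. The next statement is an elementary case of the discrete moment problem (Prékopa 1990).

**Theorem 3.** Choose $l\in\{1,2,3\}$ with $l-1\le z\le l$. Then

$$\max(0,z-2)\le w_4\le\frac z3,\qquad \frac{2x\,(2l-z)}{l(l+1)}\le1-p_0\le2x\Big(1-\frac z4\Big). \tag{9}$$

For $x\le1/2$, each bound is attained by a distribution with the given $x$ and $z$.

*Proof.* We have $\sum w_n=1$ and $z=w_2+2w_3+3w_4$. Hence $3w_4\le z\le2+w_4$.

Also $1-p_0=2x\sum w_n/n$. For $n=1,\dots,4$, convexity gives

$$\frac{2l+1-n}{l(l+1)}\le\frac1n\le\frac{5-n}{4}.$$

Averaging with $\sum nw_n=1+z$ gives the second pair of bounds.

Weights on $\{1,4\}$ attain both upper bounds, and weights on $\{l,l+1\}$ attain both lower bounds. In each case $p_0\ge0$ when $2x\le1$. ∎

### 4.2. The limit of assignment-free analysis

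One might hope that the full line shapes of many isotopic films would give more than $x$ and $z$. The next theorem shows that they do not, unless the forces are restricted.

**Theorem 4.** Suppose two networks have, for each element, the same number of atoms and the same matrices $\sum Z_i$ and $\sum Z_iZ_i^T$. For every admissible $\Phi$ on the first there is an admissible $\Phi'$ on the second that gives identical frequencies and strengths. The same $\Phi'$ works for every choice of one mass per element.

*Proof.* Restrict the three vectors $f^\alpha$ and the three uniform translations to the atoms of one element. Their scalar products are the entries of $\sum Z_iZ_i^T$ and $\sum Z_i$, together with the number of atoms. These agree in the two networks, so an orthogonal matrix carries the first six vectors into the second six.

Let $Q$ be the direct sum of these matrices over the elements, and put $\Phi'=Q\Phi Q^T$. Since $Q$ fixes the translations, $\Phi'$ is admissible. Since $Q$ does not mix elements, it commutes with every $\mathcal M$ considered. Thus $Qu_j$ is a normalized mode of the second network with frequency $\omega_j$, and

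$$f'^\alpha\cdot Qu_j=Qf^\alpha\cdot Qu_j=f^\alpha\cdot u_j .$$

The strengths therefore agree. ∎

In an isotropic network with additive charges, these matrices are multiples of $\mathbb 1$. For given $q$, $\rho$, $s_{\rm O}$ and $s_{\rm Si}$, they depend on the $p_n$ only through $x$ and $z$, by the proof of Theorem 2. For $\rho=0$ this is exact in any cell. So for $x\le1/2$, which covers the films of Iftiquar (2003), **the bounds (9) are the best that hold for all force fields**.

As an example take $\rho=0$, so that a Si atom has charge $nq$. The reflection

$$Q=\mathbb 1-\tfrac13\,hh^T,\qquad h=(2,-1,-1)^T,$$

fixes $(1,1,1)$ and carries $(4,1,1)$ into $(0,3,3)$. Apply it to triples of Si atoms. A network whose oxidized Si atoms form triples $(4,1,1)$ then has the same spectra as one with triples $(0,3,3)$ and suitably chosen forces. The first has two thirds of its Si–O bonds in SiO$_4$ units, and the second has none.

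The matrix $\Phi'$ need not be chemically plausible. The conclusion is that any finer result, such as five separate fractions $p_n$, rests on assumed forces.

### 4.3. The silica stretching line

We now make such an assumption, but only for the silica regions. Call a Si atom *full* if $n=4$. Let $K$ be the set of oxygen atoms that bridge two full Si atoms. These oxygens and their Si neighbours are *inner* atoms, and all others are *outer*. Assume the following.

**(A)** The bonds of each inner Si have regular tetrahedral directions. All bridges in $K$ have bond length $\ell$ and angle $\theta$.

**(B)** Each inner Si has charge $Z_{\rm Si}\mathbb 1$. The Si–Si vector $\mathbf d$ of each bridge in $K$ is an eigenvector of its oxygen charge, with eigenvalue $-Z_\parallel$. Here $Z_{\rm Si},Z_\parallel>0$, and the outer charges are arbitrary.

**(C)** The energy is $\frac k2\sum r^2+U(y)$. The sum runs over the elongations $r$ of the bonds of $K$, and $U$ is any quadratic form in a list $y$ consisting of:

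1. the elongations of bonds from inner Si to outer O;
2. the sum of the four elongations at each inner Si;
3. the sum of the two elongations at each oxygen of $K$;
4. any linear functions of the displacements of outer atoms alone.

The suboxide, the silicon phase and the hydrogen may therefore have arbitrary geometry and forces among themselves. Breathing motions of the tetrahedra may interact over any distance. Floppy modes are allowed.

Put a unit conductance on every bridge of $K$, oriented from Si atom $v$ to Si atom $w$. The trace $\sigma$ of the conductivity tensor of this resistor network (Kirkpatrick 1973) is given by

$$V\sigma=\sum_\alpha\ \min_{\varphi}\ \sum_K\,(d^\alpha+\varphi_w-\varphi_v)^2, \tag{10}$$

where $\varphi$ is periodic. This is a geometrical quantity, distinct from the electronic conductivity of the film.

**Theorem 5.** Put $\gamma=(1-\cos\theta)/m+4/(3M)$. At every composition the network has a family of modes at the silica frequency $\omega_0^2=k\gamma$, with total strength

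$$\boxed{S_{\rm line}=\frac{V\sigma}{2\gamma\ell^2}\Big(\frac{Z_\parallel}{m}+\frac{Z_{\rm Si}}{M}\Big)^2} \tag{11}$$

The family is empty if $K$ has no closed path. Generically it contains all modes at $\omega_0$: this is so for the energy with $U+\frac\xi2|y|^2$ in place of $U$, for all but finitely many $\xi$.

*Proof. Construction of the modes.* Let $J$ be a flow on $K$ that is conserved at every Si. For a bridge $o$ from $v$ to $w$, put $t_{vo}=J_o$ and $t_{wo}=-J_o$. Put $t=0$ on all other bonds. Then $\sum_ot_{vo}=0$ at each $v$.

Let $\mathbf e_{vo}$ point from $v$ to $o$, so that $r_{vo}=\mathbf e_{vo}\cdot(\mathbf u_o-\mathbf u_v)$ and $\mathbf d_o=\ell(\mathbf e_{vo}-\mathbf e_{wo})$. Write $r=Cu$ for the bonds of $K$, and take $u=\mathcal M^{-1}C^Tt$. Explicitly,

$$\mathbf u_o=\frac{J_o\mathbf d_o}{m\ell},\qquad \mathbf u_v=-\frac1M\sum_ot_{vo}\mathbf e_{vo},$$

with the outer atoms at rest. By (A), every bond of an inner Si has

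$$r_{vo}=\frac{1-\cos\theta}{m}\,t_{vo}+\frac1M\Big(t_{vo}-\frac13\sum_{o'\ne o}t_{vo'}\Big)=\gamma\,t_{vo}.$$

All entries of $y$ therefore vanish, and $U$ exerts no force. It follows that $\Phi u=kC^Tr=k\gamma\mathcal Mu$.

*Strength.* The norm of this mode is $u^T\mathcal Mu=t\cdot r=2\gamma\sum J_o^2$. By (B), its dipole is

$$-\frac1\ell\Big(\frac{Z_\parallel}{m}+\frac{Z_{\rm Si}}{M}\Big)\sum_oJ_o\mathbf d_o .$$

Sum $(\sum_o J_od_o^\alpha)^2$ over an orthonormal basis of conserved flows. The result is the squared norm of the projection of $d^\alpha$ on those flows. They form the orthogonal complement of the gradients $\varphi_w-\varphi_v$, so this squared norm equals the minimum in (10). This proves (11).

*No other modes.* Suppose $y(u)=0$ and $\Phi u=\omega_0^2\mathcal Mu$. Then $u=\mathcal M^{-1}C^Tt$ with $t=kr/\omega_0^2$. Entries 1–3 of $y$ say that $t$ comes from a conserved flow, so $u$ is one of the modes above.

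Let $Y$ be the matrix of $|y|^2$, and put $L(\xi)=\Phi-\omega_0^2\mathcal M+\xi Y$. This symmetric matrix annihilates the flow modes, so it preserves their orthogonal complement. If $L(i)u=0$, the imaginary part of $u^\dagger L(i)u$ gives $y(u)=0$. Then $u$ is a flow mode by the preceding paragraph. Hence the determinant of $L(\xi)$ on the complement is a polynomial that is nonzero at $\xi=i$, and it has finitely many roots. ∎

**Percolation.** By (10), $\sigma=0$ exactly when every $d^\alpha$ is the gradient of a periodic function. This happens exactly when no closed path of $K$ winds around the cell. A silica phase that spans the cell therefore gives the line at any $x$.

For random bonding, let each link of a fixed Si skeleton carry an oxygen independently with probability $p$. Let $\Lambda\ge2$ be such that no path of at most $\Lambda$ links joins a Si atom to one of its periodic images. In a cubic cell $\Lambda$ can be taken of order $N^{1/3}$. Then

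$${\rm Prob}(\sigma>0)\le N\,(3p^3)^\Lambda. \tag{12}$$

To see this, note that $\sigma>0$ requires an infinite cluster of full Si atoms in the repeated structure. That cluster contains a shortest path with $\Lambda$ atoms. Any link between two full atoms belongs to $K$, so this path has no shortcut in the skeleton. By the choice of $\Lambda$, it also has no link to its own images. Its atoms therefore touch $4\Lambda-(\Lambda-1)=3\Lambda+1$ distinct links, all of which must be oxidized. There are at most $4N\,3^{\Lambda-2}$ candidate paths, and (12) follows.

Thus $S_{\rm line}=0$ in a large random network whenever $p<3^{-1/3}$. Without hydrogen $p=x/2$, so this covers all $x<1.38$.

**Consequence for deconvolution.** In this model the spectrum cannot be an exact sum of fixed non-negative sub-bands weighted by the $p_n$. The $n=4$ sub-band would be the spectrum of SiO$_2$, which contains the line. Every network with $p_4>0$ would then show the line, contrary to Theorem 5 and (12).

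**Broadening.** Suppose further forces, such as bond bending, change the dynamical matrix $D=\mathcal M^{-1/2}\Phi\mathcal M^{-1/2}$ by a matrix of norm at most $\Gamma$. The perturbed spectrum still obeys

$$\sum_jS_j\,\frac{\Gamma^2}{\Gamma^2+(\omega_j^2-\omega_0^2)^2}\ \ge\ \tfrac12S_{\rm line}. \tag{13}$$

Indeed, put $H=1+(D-\omega_0^2)^2/\Gamma^2$ for the perturbed $D$, and $F=\mathcal M^{-1/2}f^\alpha$. Let $\psi$ be the normalized projection of $F$ on the mass-weighted flow modes. Then $\psi^TH\psi\le2$, and the Cauchy–Schwarz inequality gives $(F\cdot\psi)^2\le2F^TH^{-1}F$. Summing over $\alpha$ gives (13). Absorption near $\omega_0$ therefore still bounds $\sigma$ from above.

### 4.4. Oxygen bending mode and Si–OH stretching

Iftiquar (2003) explained the rapid growth of the 866 cm$^{-1}$ band by an increase in bending intensity as $\theta$ opens towards $180^\circ$. For additive charges, the bisector of a bridge is an eigenvector of its oxygen charge, with eigenvalue $-2q[1+\rho\cos^2(\theta/2)]$. By completeness, the strength carried by in-plane bending of oxygen, summed over all modes, is

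$$S_{\rm bend}=\frac{4q^2}{m}\sum_{\rm O}\big[1+\rho\cos^2(\theta/2)\big]^2$$

for every force field. At fixed angles it is linear in oxygen content, and it never increases as $\theta$ opens. For $\rho=1.64$ it halves between $120^\circ$ and $180^\circ$. Faster growth of one band must come from redistribution among bands or from other motions, such as the Si–H bending proposed by Tsu et al. (1989).

The Si–OH assignment rested on a calculated frequency of 776 cm$^{-1}$. This used $k=6.043\times10^5$ dyn/cm, a rigid OH group of mass 17, and a fixed Si atom. The Si atom cannot be held fixed.

In mass-weighted coordinates the bond adds $kcc^T$ to a non-negative matrix $D_0$, where $|c|^2=1/17+1/28$ in atomic mass units. Suppose all frequencies of $D_0$ lie below 778 cm$^{-1}$, as expected for an a-Si host, whose spectrum ends near 520 cm$^{-1}$. A rank-one addition creates at most one mode above those of $D_0$. Rayleigh's principle with trial vector $c$ places it at $\omega^2\ge k|c|^2$, that is, at or above **985 cm$^{-1}$**. No mode then lies at 778 cm$^{-1}$. The assignment could survive with a smaller $k$, but the agreement with 776 cm$^{-1}$ does not support it.

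## § 5. Discussions

The two main laws describe different scales. Equation (6) counts neighbouring oxygen atoms and holds for any harmonic forces. Equation (11) measures connection across the sample and needs ideal silica regions.

The isotope method is demanding. It needs three films of the same structure and spectra that include the far infrared. Table 1 shows that $\Omega$ should be reproducible to about 0.1%. In oxygen-poor films, the fluctuating charges of the a-Si matrix can make $\eta_{\rm Si}$ large. They must then be estimated separately, for example from an oxygen-free film. We have not tested the method on data.

The line in Theorem 5 is sharp only under (A)–(C). In real films angle disorder broadens it, and finite silica domains absorb nearby. A broad peak near $\omega_0$ is therefore not proof of percolation.

Our results neither identify the carrier of the 866 cm$^{-1}$ band nor address its reported correlation with photoconductivity.

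## § 6. Conclusions

(i) For additive charges and any harmonic force field, two isotope shifts determine the O–Si–O pair number $z$. This distinguishes random bonding from a mixture without assigning any band.

(ii) For $x\le1/2$, the resulting bounds on SiO$_4$ and unoxidized Si are sharp. No analysis of whole-element isotopic spectra can improve them without restricting the forces.

(iii) With ideal central-force silica regions, the silica line strength is proportional to the conductivity of the fully oxidized bridges. It vanishes under random bonding for $x<1.38$ in the hydrogen-free network.

(iv) Opening the Si–O–Si angle does not increase the total oxygen bending strength. Silicon recoil removes the numerical basis of the 778 cm$^{-1}$ assignment.
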